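# A short proof of the scaling limit of the corrector in stochastic homogenization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mourrat and Nolen proved that the rescaled corrector of the random conductance model on $\mathbb Z^d$, $d\ge3$, converges to a generalized Gaussian free field. We give a short proof that assumes no result from homogenization theory, not even the existence of the corrector. We differentiate an average of the corrector once with respect to the conductances. To leading order, the derivative is a stationary field times a slowly varying function. The ergodic theorem then gives the Gaussian law and its covariance together.

## 1. Introduction

### 1.1 Setting

Let $d\ge3$. We identify a function $g$ on the edges of $\mathbb Z^d$ with the vector field $g_i(x)=g(\{x,x+\mathbf e_i\})$. Products of such functions are taken edge by edge. Set
$$\nabla_iu(x)=u(x+\mathbf e_i)-u(x),\qquad \nabla_i^*u(x)=u(x-\mathbf e_i)-u(x),\qquad \nabla^*g=\sum_i\nabla_i^*g_i .$$
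The continuum gradient is written $D$.

Let $\zeta=(\zeta_e)$ be independent standard Gaussians indexed by the edges, and let $\|\cdot\|_p$ be the $L^p$ norm of a random variable. The conductances are $a(e)=\mathbf a(\zeta_e)$, where $\mathbf a$ is $C^1$, has bounded derivative, and takes values in a compact subset of $(0,\infty)$. Put $a'(e)=\mathbf a'(\zeta_e)$. A random field is *stationary* if $X(x,\zeta)=X(0,\tau_x\zeta)$, where $\tau_x$ is the shift.

Fix $\xi\in\mathbb R^d$. The *corrector* $\phi$ is the centred, square-integrable, stationary solution of
$$\nabla^*(a\psi)=0,\qquad \psi:=\xi+\nabla\phi .$$
It is constructed in Lemma 2. We write $\phi^j,\psi^j$ when $\xi=\mathbf e_j$. The homogenized matrix is $\bar a_{jk}=\mathbb E[(\psi^j\cdot a\psi^k)(0)]$. It is symmetric, and positive definite because $\mathbb E\psi^j=\mathbf e_j$. Let $\mathcal G$ be the Green function of $-D\cdot\bar aD$ on $\mathbb R^d$.

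With $\zeta'$ an independent copy of $\zeta$, define
$$\mathcal RX(\zeta)=\int_0^1\mathbb E'\big[X(s\zeta+\sqrt{1-s^2}\,\zeta')\big]\,ds .$$
This is Mehler's formula for $(1+\mathscr L)^{-1}$, where $\mathscr L$ is the Ornstein–Uhlenbeck operator. The operator $\mathcal R$ commutes with shifts and contracts every $L^p$. Following [MO, Theorem 2.1], set
$$Y^j=a'\psi\,\psi^j,\qquad \mathsf Q_{jk}=\mathbb E\big[Y^j(0)\cdot\mathcal RY^k(0)\big],\qquad \mathscr K(x)=\int D\mathcal G(y)\cdot\mathsf Q\,D\mathcal G(y-x)\,dy .$$
For $f\in C_c^\infty(\mathbb R^d)$ and $\bar u=\mathcal G*f$, Fubini's theorem gives
$$\sigma^2(f):=\iint f(x)\mathscr K(y-x)f(y)\,dx\,dy=\int D\bar u\cdot\mathsf Q\,D\bar u. \tag{1}$$

The rescaled corrector can be viewed as a sum of point masses or as a step function:
$$\Phi_\varepsilon(f)=\varepsilon^{1+\frac d2}\sum_{x\in\mathbb Z^d}f(\varepsilon x)\phi(x),\qquad \widetilde\Phi_\varepsilon(f)=\varepsilon^{1-\frac d2}\int f(y)\,\phi(\lfloor y/\varepsilon\rfloor)\,dy .$$

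Write $\eta_{r,z}=r^{-d}\eta((\cdot-z)/r)$. For $\alpha<0$, the separable local Hölder space $\mathcal C^\alpha_{\rm loc}$ of [FM] is the completion of $C_c^\infty$ under the seminorms
$$\Psi\mapsto\sup r^{-\alpha}|\Psi(\chi\,\eta_{r,z})|,\qquad \chi\in C_c^\infty .$$
The supremum is over $r\in(0,1]$, $z\in\mathbb R^d$, and $\eta$ supported in the unit ball with $C^{-\lfloor\alpha\rfloor}$ norm at most $1$.

**Theorem** (Mourrat–Nolen [MN, Theorem 1.1]). *Let $\overline\Phi$ be the centred Gaussian field with $\operatorname{Var}\overline\Phi(f)=\sigma^2(f)$. As $\varepsilon\to0$:*

* **(a)** *$\Phi_\varepsilon(f)$ and $\widetilde\Phi_\varepsilon(f)$ converge in law to $\overline\Phi(f)$, for every $f\in C_c^\infty$.*
* **(b)** *$\widetilde\Phi_\varepsilon\to\overline\Phi$ in law in $\mathcal C^\alpha_{\rm loc}$, for every $\alpha<1-\frac d2$.*
* **(c)** *$\Phi_\varepsilon\to\overline\Phi$ in law in $\mathcal C^\alpha_{\rm loc}$, for every $\alpha<-d$.*

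*Remark on the statement.* The arXiv version of [MN] states (b) with $\Phi_\varepsilon$ in place of $\widetilde\Phi_\varepsilon$. That statement has to be read with an interpolation, because a point mass is not in $\mathcal C^\alpha_{\rm loc}$ for $\alpha\ge-d$. Indeed $\delta_z(\eta_{r,z})=r^{-d}\eta(0)$, whereas elements of the space give $o(r^\alpha)$ as $r\to0$. Part (b) gives the full range of exponents in [MN]. Part (c) covers every exponent for which the point-mass formulation makes sense.

### 1.2 Previous proofs

The proof in [MN] rests on three substantial results:

* the corrector bounds of Gloria and Otto [GO1];
* the annealed bounds of Marahrens and Otto [MaO] on first and mixed second gradients of the Green function;
* the covariance asymptotics of Mourrat and Otto [MO].

Normality is then proved separately, by estimating second derivatives in $\zeta$ and applying a second-order Poincaré inequality. Gu and Mourrat [GM] extended this method to general solutions.

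Later proofs give more general results and follow two routes.

* Duerinckx, Gloria and Otto [DGO] study the homogenization commutator, for arbitrary i.i.d. uniformly elliptic conductances. The most streamlined versions I know are those of Duerinckx and Otto [DO] and Duerinckx, Fischer and Gloria [DFG], for Gaussian coefficients in the continuum. These arguments use bounds on the corrector and on a flux corrector, Calderón–Zygmund theory based on large-scale regularity, and a second-order Poincaré inequality.
* Armstrong, Kuusi and Mourrat [AKM] and Gloria and Otto [GO2] treat continuum coefficients with finite range of dependence, by an induction over scales.

### 1.3 What is new

The contribution is the proof. Let $F=\Phi_\varepsilon(f)$. By a known criterion [C, NP], $F$ is nearly Gaussian if
$$\Gamma(F)=\sum_e\partial_eF\;\mathcal R\,\partial_eF$$
is nearly constant. The second-order Poincaré inequality checks this by differentiating $\Gamma(F)$. We show instead that $\Gamma(F)$ is an ergodic average, up to an error that tends to $0$ in $L^1$. Its limit is $\sigma^2(f)$, so the covariance needs no separate argument.

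Because an error $o(1)$ suffices, we need no estimate on the random Green function, no flux corrector, no large-scale regularity and no induction over scales. We take no second derivative in $\zeta$, so the assumption on $\mathbf a''$ in [MN] is dropped. The only regularity estimate is a Neumann series (Lemma 1). It also gives the existence of the corrector, its moments, and tightness.

The method does not give the convergence rate in [MN, Proposition 1.2], which is not part of the theorem.

Several ingredients are known, although we prove them here.

* The use of Meyers' estimate to bound fluctuations goes back to Naddaf and Spencer [NS].
* Lemma 1 and the duality argument in Lemma 2 are lattice versions of arguments in [DO] and Josien–Otto [JO]. See also [GQ].
* Step 3 of Lemma 2 is the Caccioppoli inequality in probability of [GO1].
* Lemma 3 is the qualitative two-scale expansion of Papanicolaou and Varadhan [PV].
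* An analogue of (12) below is used in [DFG] to compute covariances.
* Closest in spirit is the work of Biskup, Salvi and Wolff [BSW]. They combine Meyers' estimate, the ergodic theorem and a martingale to prove a central limit theorem for the effective conductance at small contrast.

## 2. Standard facts

Besides interpolation, we use the following general facts. None concerns the operator $\nabla^*a\nabla$.

**(F1) The lattice Laplacian.** The Green function $G$ of $\nabla^*\nabla$ satisfies $0\le G(x)\le C(1+|x|)^{2-d}$ [LL, Theorem 4.3.1]. For finitely supported $\rho:\mathbb Z^d\to\mathbb R$, set $g_\rho=\nabla(G*\rho)$. Then $\nabla^*g_\rho=\rho$ and
$$|\rho|_{-1}^2:=|g_\rho|_{\ell^2}^2=\sum_{x,y}G(x-y)\rho(x)\rho(y).$$
In particular, if $\rho$ is supported in a ball of radius $N\ge1$, then
$$|\rho|_{-1}\le CN^{1+d/2}\sup|\rho|. \tag{2}$$

**(F2) The Calderón–Zygmund inequality.** For $\mu\ge0$, let $P_\mu=\nabla(\mu+\nabla^*\nabla)^{-1}\nabla^*$. This is the Fourier multiplier with matrix symbol
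$$\frac{(e^{\mathrm ik_j}-1)(e^{-\mathrm ik_l}-1)}{\mu+\sum_m|e^{\mathrm ik_m}-1|^2},\qquad k\in[-\pi,\pi]^d .$$
On $\ell^2$ it has norm at most $1$. As $\mu\to0$ it converges strongly to $P:=P_0$, the orthogonal projection onto gradients. For finitely supported $g$ we have $Pg=g_{\nabla^*g}$.

The $n$-th derivatives of the symbol are $O(|k|^{-n})$ uniformly in $\mu$. Hence, for $1<s<\infty$, the operators $P_\mu$ are uniformly bounded on $\ell^s$. This is Mikhlin's theorem [Gr, Theorem 6.2.7], transferred to $\mathbb Z^d$ by [MSW, Proposition 2.1].

**(F3) Gaussian integration by parts** [NP, §2.9]. Let $\mathbb D$ be the space of $F\in L^2$ whose weak derivatives $\partial_eF=\partial F/\partial\zeta_e$ satisfy $\sum_e\|\partial_eF\|_2^2<\infty$. If $F\in\mathbb D$ is centred and $\theta\in C^1$ has bounded derivative, then
$$\mathbb E[F\theta(F)]=\mathbb E[\theta'(F)\Gamma(F)]. \tag{3}$$
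If $F$ is also bounded and $p$ is even, we may take $\theta(t)=t^{p-1}$ on the range of $F$. Since $|\Gamma(F)|\le|\partial F|_{\ell^2}\,\mathcal R|\partial F|_{\ell^2}$, Hölder's inequality gives
$$\|F\|_p\le\sqrt{p-1}\;\big\||\partial F|_{\ell^2}\big\|_p. \tag{4}$$

**(F4) Ergodicity.** Let $X$ be stationary. If $X$ is centred and in $L^2$, then $\mathbb E[X(0)X(z)]\to0$ as $|z|\to\infty$. If $X$ is in $L^1$ and $\kappa\in C_c(\mathbb R^d)$, then
$$\varepsilon^d\sum_x\kappa(\varepsilon x)X(x)\to\mathbb E[X(0)]\int\kappa\qquad\text{in }L^1 .$$
Both statements are immediate when $X(0)$ is bounded and depends on finitely many $\zeta_e$. They follow in general by density.

**(F5) Kolmogorov's criterion** [FM, Theorem 1.1]. Let $\beta<0$, and let $(\Psi_m)$ be a sequence of random linear forms on $C_c(\mathbb R^d)$. Suppose that for every $\eta\in C_c$ and $p<\infty$,
$$\sup_{m,z}\|\Psi_m(\eta_{r,z})\|_p\le C_{\eta,p}\,r^\beta\qquad(0<r\le1).$$
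Then $(\Psi_m)$ is tight in $\mathcal C^\alpha_{\rm loc}$ for every $\alpha<\beta$.

## 3. A Neumann series

Dividing $\mathbf a$ by a constant changes neither $\phi$ nor $\mathscr K$. We may therefore assume $\lambda\le a\le1$ for some $\lambda\in(0,1)$. Constants $C$ never depend on $\mu$ or $\varepsilon$. Set
$$L=\nabla^*a\nabla,\qquad b=1-a,\qquad T_\mu=(1-P_\mu b)^{-1}P_\mu=\sum_{n\ge0}(P_\mu b)^nP_\mu,\qquad T=T_0 .$$
For every $\zeta$, the operator $T_\mu$ has norm at most $1/\lambda$ on $\ell^2$, and $T_\mu\to T$ strongly as $\mu\to0$.

For $\mu>0$ and $u,g\in\ell^2$, the equation $(\mu+L)u=\nabla^*g$ implies $\nabla u=P_\mu(g+b\nabla u)$. For finitely supported $w$, we have $P(a\nabla w)=(1-Pb)\nabla w$. Together with $P^2=P$, these give
$$T_\mu=\nabla(\mu+L)^{-1}\nabla^*\quad(\mu>0),\qquad T(a\nabla w)=\nabla w,\qquad TP=T. \tag{5}$$

For a random function $g$ on the edges, write
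$$\|g\|_{s,q}=\Big(\sum_e\|g(e)\|_q^s\Big)^{1/s}.$$

**Lemma 1.** *There is $q_0>2$ such that $\|T_\mu g\|_{2,q}\le C\|g\|_{2,q}$ for all $q\in[2,q_0]$, all $\mu\ge0$ and all random $g$.*

*Proof.* By (F2) and Fubini's theorem, $P_\mu$ is bounded for $\|\cdot\|_{4,4}$. It is also bounded for $\|\cdot\|_{4/3,2}$, because a bounded operator on $\ell^{4/3}$ extends to Hilbert-valued sequences [Gr, Theorem 5.5.1]. The Riesz–Thorin theorem for mixed norms [BP] interpolates linearly in $(1/s,1/q)$. At the midpoint, it shows that $P_\mu$ is bounded for $\|\cdot\|_{2,8/3}$ by a constant $K$ independent of $\mu$.

Interpolate again with the bound $1$ for $\|\cdot\|_{2,2}$. The norm of $P_\mu$ for $\|\cdot\|_{2,q}$ is then at most $K^{4-8/q}$ when $2\le q\le 8/3$. For $q$ close to $2$, this is at most $1+\lambda$. Multiplication by $b$ has norm at most $1-\lambda$. So the series defining $T_\mu$ converges geometrically, with ratio $1-\lambda^2$. ∎

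## 4. The corrector and its derivative

We will use that stationary $L^2$ fields satisfy
$$\mathbb E[U\,\nabla^*g]=\mathbb E[\nabla U\cdot g]. \tag{6}$$

**Lemma 2.** *The corrector exists and is unique. For every deterministic, finitely supported $\rho$, the variable $F=\sum_x\rho(x)\phi(x)$ belongs to $\mathbb D$, and*
$$\partial F=-a'\psi\,Tg_\rho,\qquad \|F\|_p\le C_p|\rho|_{-1}\quad\text{for all }p<\infty. \tag{7}$$
*In particular, $\phi$ and $\psi$ have moments of all orders.*

*Proof.* **Step 1: regularization.** Let $\mu>0$. The symmetric matrix $2d-L$ has nonnegative entries and row sums $2d$. Hence
$$(\mu+L)^{-1}=\sum_{n\ge0}(\mu+2d)^{-n-1}(2d-L)^n$$
converges on $\ell^1$, $\ell^2$ and $\ell^\infty$. The field $\phi_\mu=-(\mu+L)^{-1}\nabla^*(a\xi)$ is therefore bounded, stationary and $C^1$ in each $\zeta_e$. With $\psi_\mu=\xi+\nabla\phi_\mu$, it solves
$$\mu\phi_\mu+\nabla^*(a\psi_\mu)=0. \tag{8}$$
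Taking expectations shows that $\phi_\mu$ is centred.

Differentiating (8) gives $(\mu+L)\partial_e\phi_\mu=-\nabla^*(a'\psi_\mu\mathbf 1_e)$. Let $F_\mu=\sum_x\rho(x)\phi_\mu(x)$. By the symmetry of $L$ and (5),
$$\partial F_\mu=-a'\psi_\mu\,\nabla(\mu+L)^{-1}\rho=-a'\psi_\mu\,T_\mu g_\rho. \tag{9}$$
In particular, $F_\mu$ is a bounded element of $\mathbb D$.

**Step 2: the gradient controls the corrector.** Let $p\ge4$ be even, and define $q$ by $\frac1p+\frac1q=\frac12$. Take $p$ large enough that $q\le q_0$. Put $M=\max_e\|\psi_\mu(e)\|_p$, which is finite.

Multiplication by a random variable $Z$ commutes with $T_\mu$. So Hölder's inequality and Lemma 1 give
$$\big\|Z\,|\partial F_\mu|_{\ell^2}\big\|_2=\|a'\psi_\mu\,T_\mu(Zg_\rho)\|_{2,2}\le CM\|T_\mu(Zg_\rho)\|_{2,q}\le CM\|Z\|_q\,|\rho|_{-1}.$$
The supremum of the left side over $\|Z\|_q\le1$ is $\||\partial F_\mu|_{\ell^2}\|_p$. By (4),
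$$\|F_\mu\|_p\le C_pM|\rho|_{-1}. \tag{10}$$
The choice $\rho=\mathbf 1_{\{0\}}$ gives $\|\phi_\mu(0)\|_p\le C_pM$.

**Step 3: the corrector controls the gradient, with a smaller power.** Since $p$ is even,
$$W(s,t)=\frac{s^{p-1}-t^{p-1}}{s-t}$$
is a homogeneous polynomial of degree $p-2$ that is positive away from the origin. Thus
$$c_p|s-t|^{p-2}\le W(s,t)\le C_p(s^{p-2}+t^{p-2}).$$
Let $W_i=W(\phi_\mu(\mathbf e_i),\phi_\mu(0))$, and evaluate all fields at $0$. Multiply (8) by $\phi_\mu^{p-1}$, take expectations using (6), and drop the term $\mu\,\mathbb E\phi_\mu^p\ge0$. This gives
$$\lambda\sum_i\mathbb E\big[W_i|\nabla_i\phi_\mu|^2\big]\le|\xi|\sum_i\mathbb E\big[W_i|\nabla_i\phi_\mu|\big].$$
By Cauchy–Schwarz, $\sum_i\mathbb E[W_i|\nabla_i\phi_\mu|^2]\le C\sum_i\mathbb EW_i$. The two bounds on $W$ then yield
$$\sum_i\mathbb E|\nabla_i\phi_\mu|^p\le C_p\,\mathbb E\phi_\mu^{p-2}.$$
With Step 2, we obtain $M^p\le C_p(1+M^{p-2})$. Hence $M\le C_p$, uniformly in $\mu$.

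**Step 4: the limit.** Along a sequence $\mu\to0$, the variables $\phi_\mu(0)$ converge weakly in $L^2$, and so do all their shifts. The limit $\phi$ is stationary and centred. By (8), it solves $\nabla^*(a\psi)=0$. The bound in (7) follows from (10) by weak lower semicontinuity, for large even $p$ and hence for all $p$.

For each $e$, $T_\mu g_\rho(e)\to Tg_\rho(e)$ pointwise in $\zeta$ and boundedly. So the right side of (9) at $e$ converges weakly in $L^2$ to $-(a'\psi\,Tg_\rho)(e)$. Weak derivatives pass to weak limits, which proves the formula in (7). Hölder's inequality and Lemma 1 give $\|\partial F\|_{2,2}<\infty$, so $F\in\mathbb D$.

Finally, let $U$ be the difference of two correctors. By (6), $\mathbb E[\nabla U\cdot a\nabla U]=0$, so $U$ is constant in space. Then $\mathbb E[U(0)^2]=\mathbb E[U(0)U(z)]$, which tends to $0$ by (F4). Thus $U=0$. ∎

By (2) and (7), every bounded $f$ supported in a ball of radius $r$ satisfies
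$$\|\Phi_\varepsilon(f)\|_p\le C_p\,(r\vee\varepsilon)^{1+d/2}\sup|f|. \tag{11}$$

## 5. The derivative is almost stationary

**Lemma 3.** *Let $v\in C_c^\infty(\mathbb R^d)$, $f=-D\cdot\bar aDv$, and $h_j(x)=\varepsilon^{d/2}(D_jv)(\varepsilon x)$. Then*
$$\Big\|\partial\Phi_\varepsilon(f)+\sum_jh_jY^j\Big\|_{2,2}\to0\qquad\text{as }\varepsilon\to0. \tag{12}$$

*Proof.* Set
$$\rho=\varepsilon^{1+d/2}f(\varepsilon\,\cdot),\qquad V=\sum_jh_j\psi^j,\qquad w=\varepsilon^{d/2-1}v(\varepsilon\,\cdot)+\sum_jh_j\phi^j .$$
All three are supported in a ball of radius $C/\varepsilon$. By (7), the field in (12) equals $-a'\psi\,(Tg_\rho-V)$. By (5),
$$Tg_\rho-V=(Ta-1)(V-\nabla w)+Tg_{\rho-\nabla^*(aV)}. \tag{13}$$
We first show that both terms on the right tend to $0$ in $\|\cdot\|_{2,2}$.

*First term.* Taylor's formula and the discrete product rule give
$$\nabla_iw-V_i=O(\varepsilon^{1+d/2})+\sum_j\phi^j(\cdot+\mathbf e_i)\,\nabla_ih_j .$$
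This is $O(\varepsilon^{1+d/2})$ in $L^2$ on $O(\varepsilon^{-d})$ edges, and zero elsewhere. Hence $\|V-\nabla w\|_{2,2}\le C\varepsilon$.

*Second term.* By (6) and the corrector equation, $\mathbb E[\nabla\phi^i\cdot a\psi^j]=0$. Therefore $\mathbb E[(a\psi^j)_i]=\bar a_{ij}$, and the stationary field
$$X_{ij}=(a\psi^j)_i(\cdot-\mathbf e_i)-\bar a_{ij}$$
is centred. The product rule, the corrector equation and Taylor's formula give
$$\nabla^*(aV)=\sum_{i,j}(\bar a_{ij}+X_{ij})\nabla_i^*h_j=\rho+O(\varepsilon^{2+d/2})+\sum_{i,j}X_{ij}\nabla_i^*h_j .$$
By (2), the deterministic error has $|\cdot|_{-1}$ norm $O(\varepsilon)$. Since $|\nabla_i^*h_j|\le C\varepsilon^{1+d/2}$, (F1) gives
$$\mathbb E\,|X_{ij}\nabla_i^*h_j|_{-1}^2\le C\varepsilon^2\sum_{|z|\le C/\varepsilon}G(z)\,\big|\mathbb E[X_{ij}(0)X_{ij}(z)]\big| .$$
This tends to $0$, because $\varepsilon^2\sum_{|z|\le C/\varepsilon}G(z)$ is bounded and the covariances tend to $0$ by (F4).

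Since $T$ is bounded on $\ell^2$, (13) now gives $\|Tg_\rho-V\|_{2,2}\to0$.

*Conclusion.* Lemma 1 and (2) give $\|Tg_\rho\|_{2,q_0}\le C$. Lemma 2 gives $\|V\|_{2,q_0}\le C$. Fix $q\in(2,q_0)$. By Hölder's inequality, $\|\cdot\|_{2,q}\le\|\cdot\|_{2,2}^{\gamma}\|\cdot\|_{2,q_0}^{1-\gamma}$ for some $\gamma\in(0,1)$. So $\|Tg_\rho-V\|_{2,q}\to0$. With $\frac1p+\frac1q=\frac12$, we conclude that
$$\|a'\psi\,(Tg_\rho-V)\|_{2,2}\le C\max_e\|\psi(e)\|_p\;\|Tg_\rho-V\|_{2,q}\to0 .\qquad∎$$

## 6. Proof of the theorem

**Step 1: the Gaussian limit for $f=-D\cdot\bar aDv$ with $v\in C_c^\infty$.** Let $F=\Phi_\varepsilon(f)$. By Cauchy–Schwarz, any random fields $g,\tilde g$ satisfy
$$\Big\|\sum_eg(e)\,\mathcal R\tilde g(e)\Big\|_1\le\|g\|_{2,2}\|\tilde g\|_{2,2}.$$
The field $\sum_jh_jY^j$ is bounded in $\|\cdot\|_{2,2}$. Lemma 3 therefore gives
$$\Gamma(F)=\sum_{j,k}\varepsilon^d\sum_x(D_jv\,D_kv)(\varepsilon x)\;Y^j(x)\cdot\mathcal RY^k(x)+o(1)\qquad\text{in }L^1 .$$
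The field $Y^j\cdot\mathcal RY^k$ is stationary and integrable, with mean $\mathsf Q_{jk}$. Also $\mathcal G*f=v$. By (F4) and (1),
$$\Gamma(F)\to\int Dv\cdot\mathsf Q\,Dv=\sigma^2(f)\qquad\text{in }L^1 .$$

Let $\varphi(t)=\mathbb Ee^{\mathrm itF}$ and $\sigma^2=\sigma^2(f)$. By (3), $\varphi'(t)=-t\,\mathbb E[e^{\mathrm itF}\Gamma(F)]$. Hence
$$\Big|\frac d{dt}\Big(e^{\sigma^2t^2/2}\varphi(t)\Big)\Big|\le|t|\,e^{\sigma^2t^2/2}\,\|\Gamma(F)-\sigma^2\|_1 .$$
Integrating from $0$ gives $\varphi(t)\to e^{-\sigma^2t^2/2}$, as required.

**Step 2: general $f\in C_c^\infty$.** The function $\bar u=\mathcal G*f$ is smooth, and $|D^n\bar u(y)|\le C_n(1+|y|)^{2-d-n}$. Let $\chi$ be smooth, equal to $1$ on the unit ball, and supported in the ball of radius $2$. Set
$$v_N=\chi(\cdot/N)\,\bar u,\qquad f_N=-D\cdot\bar aDv_N .$$
For large $N$, the difference $f-f_N$ is supported in $\{N\le|y|\le2N\}$ and is $O(N^{-d})$. By (11),
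$$\sup_{\varepsilon\le1}\|\Phi_\varepsilon(f)-\Phi_\varepsilon(f_N)\|_2\le CN^{1-d/2}\to0\qquad(N\to\infty).$$
Moreover $Dv_N\to D\bar u$ in $L^2(\mathbb R^d)$, so $\sigma^2(f_N)\to\sigma^2(f)$. Step 1 applies to each $f_N$, and (a) follows for $\Phi_\varepsilon$.

Next,
$$\widetilde\Phi_\varepsilon(f)=\int_{[0,1)^d}\Phi_\varepsilon\big(f(\cdot+\varepsilon y)\big)\,dy .$$
By (11), this gives $\|\widetilde\Phi_\varepsilon(f)-\Phi_\varepsilon(f)\|_2\le C_f\,\varepsilon$, which completes (a). It also shows that $\widetilde\Phi_\varepsilon$ satisfies (11).

**Step 3: tightness.** Fix $\eta\in C_c$ and $p<\infty$, and let $r,\varepsilon\in(0,1]$. If $r\ge\varepsilon$, then (11) gives, uniformly in $z$,
$$\|\Phi_\varepsilon(\eta_{r,z})\|_p+\|\widetilde\Phi_\varepsilon(\eta_{r,z})\|_p\le Cr^{1-d/2}.$$
If $r<\varepsilon$, then (11) gives $\|\Phi_\varepsilon(\eta_{r,z})\|_p\le Cr^{-d}$, while the definition of $\widetilde\Phi_\varepsilon$ gives
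$$\|\widetilde\Phi_\varepsilon(\eta_{r,z})\|_p\le\varepsilon^{1-d/2}\|\phi(0)\|_p\int|\eta|\le Cr^{1-d/2}.$$
So along any sequence $\varepsilon\to0$, (F5) applies to $\widetilde\Phi_\varepsilon$ with $\beta=1-\frac d2$, and to $\Phi_\varepsilon$ with $\beta=-d$.

By (a) and linearity in $f$, every limit point has the finite-dimensional distributions of $\overline\Phi$. These determine a law on the Polish space $\mathcal C^\alpha_{\rm loc}$, since countably many test functions separate its points. This proves (b) and (c). ∎
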